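\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\Var}{\operatorname{Var}_\mu}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[THE CATTIAUX--GUILLIN CRITERION]{A SHORT PROOF OF THE CATTIAUX--GUILLIN CRITERION FOR TALAGRAND'S INEQUALITY.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattiaux and Guillin characterized the transportation inequality $T_2$ by a Poincar\'e inequality,
Gaussian integrability and a truncation property. We give a short proof of their theorem which uses no
semigroup, no evolution equation and no interpolation of measures. The main step is one application of
the Poincar\'e inequality to a Kantorovich potential.
\end{abstract}

\maketitle

\section{\bf Introduction, setting and main results.}\label{I}

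Since the works of Marton \cite{Ma} and Talagrand \cite{Ta}, comparing transportation cost with entropy
has been a standard way to prove concentration of measure. This note concerns a criterion for the
quadratic case.
\medskip

Let $E$ be a complete connected smooth Riemannian manifold of finite dimension, with geodesic distance
$d$ and volume $dx$. Fix $x_0\in E$ and put $r(x)=d(x,x_0)$. For probability measures $\nu,\mu$ on $E$
let
$$W_2^2(\nu,\mu)=\inf_\pi\int d^2(x,y)\,\pi(dx,dy)\in[0,+\infty],$$
where $\pi$ has first marginal $\nu$ and second marginal $\mu$. Let $H(\nu,\mu)=\int h\log h\,d\mu$ if
$\nu=h\mu$, and $H(\nu,\mu)=+\infty$ if $\nu$ has no density. The inequality $T_2(C)$ for $\mu$ reads
\begin{equation}\label{T2}
W_2^2(\nu,\mu)\le 2C\,H(\nu,\mu)\qquad\text{for every probability measure }\nu .
\end{equation}

{\it Throughout, $\mu=e^{-V}dx$ is a probability measure and $V$ is continuous.}
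\medskip

Two consequences of $T_2$ are classical. The first (\cite{Ma}, see also \cite{DGW}) is that for some
$\varepsilon>0$
$$(EI_\varepsilon(2))\qquad\qquad L:=\log\int e^{\varepsilon r^2}d\mu<+\infty .$$
The second (\cite{OV}, \cite{BGL}) is the Poincar\'e inequality
\begin{equation}\label{P}
\Var(f)\le C_P\int|\nabla f|^2d\mu\qquad\text{for smooth }f .
\end{equation}
As usual, once \eqref{P} holds on $C_c^\infty(E)$ it holds for all locally Lipschitz $f\in L^2(\mu)$:
truncate the values of $f$, multiply by $(1-r/n)_+$, and mollify in charts.

These two conditions together are not sufficient, as Gozlan \cite{Go} showed for measures on the line.
The missing condition had been identified by Cattiaux and Guillin. For $\nu=h\mu$ write
$$\nu_a=\frac{h\,\one_{h\le a}}{\nu(h\le a)}\,\mu .$$

\begin{theorem}\label{main} {\rm\cite[Theorem 1.10]{CG}}\quad
The measure $\mu$ satisfies $T_2$ if and only if it satisfies a Poincar\'e inequality,
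$EI_\varepsilon(2)$ for some $\varepsilon>0$, and, for some $a>e^{3/2}$ and $c(a)<+\infty$,
$$\mathbf{(Tronc)}\qquad W_2^2(\nu_a,\nu)\le c(a)\,H(\nu,\mu)\qquad\text{whenever }H(\nu,\mu)\le 1/2 .$$
\end{theorem}

Our aim is a simpler proof of this theorem. It gives \eqref{T2} with
\begin{equation}\label{const}
2C=\max\Big\{\big(\sqrt{b(a)}+\sqrt{c(a)}\big)^2,\ \frac{2+8L}{\varepsilon}\Big\},
\qquad b(a)=8a\,C_P\Big(\frac{2\log a-2}{2\log a-3}\Big)^2 .
\end{equation}
The standing assumptions of \cite{CG}, that $V$ is $C^3$ and that the associated diffusion does not
explode, are not needed. Remark \ref{red} shows that $EI_\varepsilon(2)$ may even be deleted from the
statement.
\medskip

The difficulty is to bound $W_2(\nu_a,\mu)$ using only the Poincar\'e inequality. In \cite{CG} this is
done by running the diffusion semigroup, differentiating $W_2$ along it by means of the coupling of Otto
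and Villani \cite{OV} and Wang \cite{Wa}, and integrating up to infinite time. The shortest route we know
in the later literature goes through the following inequality.

\begin{theorem}\label{var}
If $\mu$ satisfies \eqref{P}, then for every probability density $h\in L^2(\mu)$,
$$W_2^2(h\mu,\mu)\le 4\,C_P\,\Var(h).$$
\end{theorem}

This statement is not new. Inequalities of this form are due to Jourdain \cite{Jo} on the line, and to
Ding \cite{Di} and Ledoux \cite{Le} in general. Liu \cite{Liu} obtained the better constant $2C_P$.
Theorem \ref{var} also follows from Peyre's comparison of $W_2$ with a negative Sobolev norm \cite{Pe}.
Beyond dimension one, however, the proofs known to us are again dynamic. They join $\mu$ to $h\mu$ by a
curve of measures, and rest on the Benamou--Brenier formula (\cite{Pe}), or on Kantorovich duality
together with the Hamilton--Jacobi equation (\cite{Le}, \cite{Liu}).

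What we add is that the duality theorem is enough. Let $f$ be the optimal potential attached to $\mu$.
The dual constraint on the diagonal gives $W_2^2\le\int f(h-1)\,d\mu$, and optimality gives
$\int|\nabla f|^2d\mu\le4W_2^2$. The Poincar\'e inequality for this one function links the two bounds.
\medskip

The ingredients have precedents. The gradient bound is the easy half of the Brenier--McCann relation
between potential and displacement (see \cite{AGS} for its metric form). Fontbona, Gozlan and Jabir
\cite{FGJ} use it, at a minimizer of an auxiliary functional, to prove the Otto--Villani theorem. The
sequence ``convexity, Cauchy--Schwarz, Poincar\'e'' is applied to the sliced Wasserstein distance by
Thurin, Boyer and Nadjahi \cite{TBN}, following Chizat and coauthors, for densities bounded above and
below. Taking the potential on the side of $\mu$ makes a lower bound unnecessary, which matters here
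because $\nu_a$ vanishes on $\{h>a\}$. The separation of small and large entropies, the bound on
$\nu(h>a)$ and the final triangle inequalities come from \cite{CG}. That paper also has results with a
logarithmic dependence on the bound of the density (its Theorems 1.12 and 1.15). The criterion does not
need them, and we do not reprove them.
\medskip

Section \ref{II} proves Theorem \ref{var}, and Section \ref{III} proves both directions of Theorem
\ref{main}. From transportation theory we quote only the triangle inequality for $W_2$ and the duality
theorem stated below.

\section{\bf A modified transportation inequality.}\label{II}

Let $\ell\ge0$ be a continuous cost on $E\times E$. Kantorovich's theorem
\cite[Theorem 5.10 (i) and (iii)]{Vi} states that
\begin{equation}\label{dual}
\min_\pi\int\ell\,d\pi=\sup\Big(\int g\,d\nu-\int f\,d\mu\Big),
\end{equation}
where $\pi$ runs over the couplings of $(\nu,\mu)$, and $(f,g)$ over the bounded continuous functions
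such that
\begin{equation}\label{adm}
g(x)-f(y)\le\ell(x,y)\qquad\text{for all }x,y\in E .
\end{equation}
If $\ell$ is bounded and Lipschitz, the supremum is attained by a pair with
$f(y)=\sup_x\,(g(x)-\ell(x,y))$, so that $f$ is Lipschitz. For optimal $\pi$ and $(f,g)$, equality holds
in \eqref{adm} $\pi$-almost everywhere, since both sides have the same integral.

\begin{proof}[Proof of Theorem \ref{var}]
Let $\nu=h\mu$, $R>0$ and $d_R=\min(d,R)$. Take $\pi,f,g$ optimal as above for $\ell=d_R^2$, and put
$S_R=\int d_R^2\,d\pi<+\infty$.

For $\pi$-almost every $(x,y)$, equality holds in \eqref{adm} and $f$ is differentiable at $y$. The
latter is Rademacher's theorem, since $y$ has law $\mu\ll dx$. For such a pair and any $z\in E$,
$$f(y)-f(z)\le d_R^2(x,z)-d_R^2(x,y)\le 2\,d_R(x,y)\,d(y,z)+d^2(y,z).$$
Letting $z\to y$ from the direction $-\nabla f(y)$ gives $|\nabla f(y)|\le2\,d_R(x,y)$. Hence
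\begin{equation}\label{energy}
\int|\nabla f|^2d\mu\le4S_R .
\end{equation}
Taking $x=y$ in \eqref{adm} gives $g\le f$. Therefore, by Cauchy--Schwarz, \eqref{P} and \eqref{energy},
$$S_R=\int g\,d\nu-\int f\,d\mu\le\int f\,(h-1)\,d\mu\le\sqrt{\Var(f)\Var(h)}
\le\sqrt{4C_P\,S_R\,\Var(h)} .$$
Thus $S_R\le4C_P\Var(h)$ for every $R$. A bounded pair satisfying \eqref{adm} for $d^2$ also satisfies
it for $d_R^2$ when $R$ is large, so \eqref{dual} gives $W_2^2(\nu,\mu)\le\sup_RS_R$.
\end{proof}

\section{\bf Truncation and the proof of Theorem \ref{main}.}\label{III}

In this section $H$ stands for $H(\nu,\mu)$, and $\mu_A=\one_A\,\mu/\mu(A)$. One lemma serves for both
directions of the theorem.

\begin{lemma}\label{trunc}
Assume \eqref{P}. If $a>e^{3/2}$ and $H\le1/2$, then $\nu_a$ is well defined and
$W_2^2(\nu_a,\mu)\le b(a)\,H$, with $b(a)$ as in \eqref{const}.
\end{lemma}

\begin{proof}
Write $\nu=h\mu$ and $\varphi(t)=t\log t-t+1\ge0$, so that $H=\int\varphi(h)\,d\mu$. We have
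$$\varphi(t)\ge\frac{(t-1)^2}{2a}\quad(0\le t\le a),\qquad\qquad
\varphi(t)\ge1+(\log a-1)\,t\quad(t>a),$$
the first because $\varphi(1)=\varphi'(1)=0$ and $\varphi''\ge1/a$ on $(0,a]$. Put $k=h\one_{h\le a}$ and
$m=\int k\,d\mu$. The two bounds give $(k-1)^2\le2a\,\varphi(h)$ everywhere, so $\Var(k)\le2aH$. The
second one also gives
$$m=1-\nu(h>a)\ge1-\frac{H}{\log a-1}\ge\frac{2\log a-3}{2\log a-2}>0 .$$
Now apply Theorem \ref{var} to the density $k/m$ of $\nu_a$, whose variance is at most $2aH/m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it The conditions are sufficient.}\quad If $H\le1/2$, then (Tronc) and Lemma \ref{trunc} give
\begin{equation}\label{small}
W_2(\nu,\mu)\le W_2(\nu,\nu_a)+W_2(\nu_a,\mu)\le\big(\sqrt{c(a)}+\sqrt{b(a)}\big)\sqrt H .
\end{equation}
Let now $\nu=h\mu$ with $1/2<H<+\infty$. By Jensen's inequality,
$$\varepsilon\int r^2d\nu-H=\int\log\big(e^{\varepsilon r^2}/h\big)\,d\nu\le L
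\qquad\text{and}\qquad\varepsilon\int r^2d\mu\le L .$$
Since $d^2(x,y)\le2r^2(x)+2r^2(y)$, it follows that
\begin{equation}\label{large}
W_2^2(\nu,\mu)\le2\int r^2d\nu+2\int r^2d\mu\le\frac{2H+4L}{\varepsilon}\le\frac{2+8L}{\varepsilon}\,H .
\end{equation}
This proves $T_2(C)$ with the constant \eqref{const}.
\medskip

{\it The conditions are necessary.}\quad Assume $T_2(C)$. For completeness we include the classical
arguments of \cite{Ma} and \cite{OV} for $EI_\varepsilon(2)$ and \eqref{P}.

Let $A=\{r\le1\}$, $s_0=\sqrt{2C\log(1/\mu(A))}$, $s\ge s_0$ and $B=\{r>1+s\}$. If $\mu(B)>0$, then
$$s\le W_2(\mu_A,\mu_B)\le W_2(\mu_A,\mu)+W_2(\mu,\mu_B)\le s_0+\sqrt{2C\log(1/\mu(B))}.$$
So $\mu(r>1+s)\le e^{-(s-s_0)^2/(2C)}$, and $EI_\varepsilon(2)$ holds for $\varepsilon<1/(2C)$.

Next let $f\in C_c^\infty(E)$ and $u=f-\int f\,d\mu$, and write $\|\cdot\|$ for the norm of $L^2(\mu)$.
For small $t>0$, $\nu=(1+tu)\mu$ is a probability measure, and $H\le t^2\|u\|^2$ because
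$\log(1+tu)\le tu$. Taylor's formula along a minimizing geodesic gives
$$u(x)-u(y)\le|\nabla u(y)|\,d(x,y)+K\,d^2(x,y),$$
where $K$ bounds the Hessian of $u$. Integrate against an optimal coupling of $(\nu,\mu)$, then use
Cauchy--Schwarz and $T_2(C)$:
$$t\|u\|^2\le\|\nabla u\|\,W_2(\nu,\mu)+K\,W_2^2(\nu,\mu)\le t\sqrt{2C}\,\|\nabla u\|\,\|u\|+O(t^2).$$
Dividing by $t$ and letting $t\to0$ gives \eqref{P} with $C_P=2C$.

Lemma \ref{trunc} now applies. For every $a>e^{3/2}$ and every $\nu$ with $H\le1/2$,
$$W_2(\nu_a,\nu)\le W_2(\nu_a,\mu)+W_2(\mu,\nu)\le\big(\sqrt{b(a)}+\sqrt{2C}\big)\sqrt H ,$$
which is (Tronc).
\end{proof}

\begin{remark}\label{red}
The Poincar\'e inequality and (Tronc) already imply $T_2$. Indeed \eqref{small} uses only these two
conditions, and gives a constant $D$ such that $W_2(\sigma,\mu)\le D$ whenever $H(\sigma,\mu)\le1/2$.
Choose $\rho$ so that $A=\{r\le\rho\}$ has $\mu(A)\ge e^{-1/2}$, that is, $H(\mu_A,\mu)\le1/2$. Every such
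$\sigma$, including $\mu$, then satisfies
$$\Big(\int r^2d\sigma\Big)^{1/2}=W_2(\sigma,\delta_{x_0})
\le W_2(\sigma,\mu)+W_2(\mu,\mu_A)+\rho\le2D+\rho=:M .$$
If $1/2<H<+\infty$, put $\theta=1/(2H)$. By convexity, $\sigma=\theta\nu+(1-\theta)\mu$ has entropy at
most $1/2$. Hence $\int r^2d\nu\le M^2/\theta=2M^2H$, and the first inequality in \eqref{large} gives
$W_2^2(\nu,\mu)\le4M^2H+2M^2\le8M^2H$.
\end{remark}

\end{document}
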